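\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\pf}[1]{\noindent{\bf #1:} }
\newcommand{\qed}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{Stabilization in small time \\ of control systems in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An equilibrium of a control system is continuously reachable in small time
if nearby states can be brought to it, as quickly as desired,
by small open loop controls depending continuously on the state.
J.-M.~Coron proved that, for smooth systems satisfying a rank condition,
this implies stabilizability in small time by continuous periodic feedback,
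provided the dimension of the state is neither $2$ nor $3$.
We settle the case of dimension $2$.
The two properties are then equivalent for every locally Lipschitz system,
with no rank condition.
For the systems $\dot x = u$, $\dot z = V(x)$
we obtain an explicit necessary and sufficient condition on $V$.
\end{abstract}

\section{Introduction}

Consider a control system $\dot p = f(p,u)$
with state $p \in \RR^n$ and control $u \in \RR^m$,
where $f$ is locally Lipschitz and $f(0,0) = 0$.%
\footnote{2020 {\em Mathematics Subject Classification}.
Primary 93D15, 93D40; Secondary 93B05, 34A36.
{\em Keywords:} time-varying feedback, finite-time stabilization,
planar systems.}
Let $B_\epsilon$ be the closed ball of radius $\epsilon$ around the origin.
The origin is \textit{continuously reachable in small time}
if for every $T > 0$ there exist $\epsilon > 0$ and a continuous map
$q \mapsto u_q$ from $B_\epsilon$ to $L^1([0,T];\RR^m)$ such that
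$\|u_q\|_\infty \to 0$ as $q \to 0$
and the control $u_q$ takes $q$ to $0$ in time $T$.
The system is \textit{stabilizable in small time}
if for every $T > 0$ there exist $\epsilon > 0$ and a continuous feedback
$u: \RR^n \times \RR \to \RR^m$,
of class $C^\infty$ for $p \ne 0$, $T$-periodic in time and with $u(0,t) = 0$,
such that all solutions of $\dot p = f(p,u(p,t))$ satisfy, for all $s$,
\[ p(s) = 0 \;\Rightarrow\; p(t) = 0 \text{ for } t \ge s, \qquad
|p(s)| \le \epsilon \;\Rightarrow\; p(t) = 0 \text{ for } t \ge s+T. \]

Both notions are due to J.-M.~Coron.
He proved that the first implies the second when $f$ is of class $C^\infty$,
satisfies the strong Lie algebra rank condition at the origin,
and $n \notin \{2,3\}$
(\cite{C95} for $n \ge 4$, \cite{C92b} for $n = 1$;
see \cite{Cbook}, Section 11.2).
Whether the two missing dimensions are true exceptions was left open.
We answer this question for $n = 2$.

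\begin{theo}
\label{theo:main}
Let $n = 2$.
The system $\dot p = f(p,u)$ is stabilizable in small time
if and only if the origin is continuously reachable in small time.
\end{theo}

Here $f$ need only be locally Lipschitz.
It may depend on the controls in any way,
and nothing is assumed about Lie brackets.

The dimension matters because
trajectories of a family of open loop controls may cross each other,
while trajectories of a smooth feedback may not.
For $n \ge 4$, the crossings in a one-parameter family of trajectories
are removed by general position.
In the plane they are stable under perturbation.
We therefore use the given family only to obtain an inequality,
and build the feedback from that inequality.

In the simplest case the inequality can be stated at once.
Let $V: \RR \to \RR$ be bounded and Lipschitz with $V(0) = 0$.
For $\lambda > 0$ let $(w^-_\lambda, w^+_\lambda)$ be
the connected component of $0$ in $\{V > -\lambda\}$, and set
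\[ q_V(\lambda) = \frac1\lambda \min\left\{
\int_{w^-_\lambda}^0 (V + 2\lambda)\,dx, \;
\int_0^{w^+_\lambda} (V + 2\lambda)\,dx \right\} \in (0,+\infty]. \]

\begin{coro}
\label{coro:model}
The system $\dot x = u$, $\dot z = V(x)$ is stabilizable in small time
if and only if $q_V(\lambda)$ and $q_{-V}(\lambda)$
tend to $0$ as $\lambda \to 0$.
\end{coro}

Even for $V$ of class $C^\infty$, the condition may hold
although neither integral, taken alone, is $o(\lambda)$
(see Section \ref{sect:final}).
A good part of the proof is needed to deal with this possibility.

\medskip

Brockett \cite{Brockett} showed that a controllable system need not admit
a stationary continuous stabilizing feedback.
Time-varying feedback was used by Sontag and Sussmann \cite{SS} in dimension one
and by Coron \cite{C92a} for systems without drift.
In the plane, Kawski \cite{Kawski} proved that
small-time locally controllable analytic systems
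which are affine in one control are asymptotically stabilizable
by stationary H\"older feedback; see also \cite{DMK} and \cite{CP}.
Explicit laws stabilizing the unicycle and the slider in small time
are given in \cite{ACP}.
These results rely on a special form of the system.
As far as we know, Coron's question for $n = 2$ has remained open.

\medskip

The proof passes through a third condition, involving only smooth feedback.
Given $\eta > 0$, a map $u: \RR^2 \times [0,t] \to \RR^m$ is
\textit{$\eta$-admissible} if it is smooth, satisfies $|u| \le \eta$,
and vanishes when $p$ is near $0$ and when the time is near $0$ or $t$.
A compact set $A$ can be \textit{steered} to a compact set $A'$ in time $t$
if, for every neighborhood of $A'$,
the flow of some $\eta$-admissible feedback on $[0,t]$
takes $A$ into that neighborhood.
Steerings can be composed, and their times add.

\begin{theo}
\label{theo:plus}
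For $n = 2$ the following conditions are equivalent.
\begin{enumerate}[(a)]
\item The origin is continuously reachable in small time.
\item For every $\eta > 0$, some ball $B_\epsilon$ can be steered to $\{0\}$
in time $\eta$ by $\eta$-admissible feedbacks.
\item The system is stabilizable in small time.
\end{enumerate}
The feedback in (c) can then be chosen arbitrarily small
and of class $C^\infty$ outside a discrete subset of $\{0\} \times \RR$.
\end{theo}

The main implication is from (a) to (b), and its proof goes as follows.
Section \ref{sect:fields} shows that we may design discontinuous fields,
as long as we control all their generalized solutions.
In Section \ref{sect:lowest} we find a horizontal direction
in which the system moves both ways.
This reduces the problem to lowering the top of a vertical segment
while the origin stays fixed.
The relevant dynamics then resembles that of Corollary \ref{coro:model},
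for a suitable function $V$:
a point loses height by waiting at a \textit{well}, a place where $V < 0$.
In Section \ref{sect:good} we deduce from (a) that for \emph{every} small $\lambda$
there is a well of depth $\lambda$, on the right or on the left,
which can be visited cheaply.

Using the wells one after the other costs some time for each scale,
and these times need not have a finite sum.
Section \ref{sect:ladders} introduces \textit{ladders},
which use any number of wells on one side simultaneously.
A trajectory which has finished waiting at one well returns to the axis
by passing underneath all the others,
so that the time needed does not depend on their number.
If several consecutive scales are good only on the other side,
a ladder leaves behind a stack of points which is too tall for its well.
In Section \ref{sect:gaps} each such stack is shortened by a ladder of its own.
These auxiliary ladders fit in disjoint regions of the plane
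and therefore all work at the same time.
Section \ref{sect:final} finishes the proofs and gives two examples.

\section{Discontinuous fields}
\label{sect:fields}

From now on $n = 2$.
The conditions in Theorem \ref{theo:plus} are local,
so we assume that $f$ is bounded and globally Lipschitz.
Fix $\eta > 0$, let $U \subset \RR^m$ be the closed ball of radius $\eta$
and set $F(p) = \conv f(p,U)$.

A \textit{field} is any map $Y: \RR^2 \to \RR^2$ with $Y(p) \in F(p)$ for all $p$
and $Y(0) = 0$.
Its \textit{solutions} are understood in the sense of Krasovskii:
they are the Lipschitz curves such that, for almost all $t$,
\[ \dot p(t) \in \bigcap_{r > 0} \overline{\conv}\; Y(p(t) + B_r). \]
A \textit{program} is a finite list of fields,
used on consecutive time intervals.
Its solutions are obtained by concatenation.
The next lemma combines two classical facts:
fast switching realizes convex combinations of velocities,
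and limits of approximate solutions are Krasovskii solutions.

\begin{lemma}
\label{lemma:realize}
Let $A$ and $A'$ be compact.
If every solution of a program of duration $t$ which starts in $A$ ends in $A'$,
then $A$ can be steered to $A'$ in time $t$.
\end{lemma}

\pf{Proof}
All trajectories below stay in a fixed compact set.
Let $Y$ be one of the fields and let $r > 0$.
Take a locally finite smooth partition of unity $(\chi_k)$
with $\chi_k$ supported in $p_k + B_r$,
where $p_0 = 0$ and $\chi_0 = 1$ near the origin.
Write $Y(p_k)$ as a finite convex combination $\sum_i \theta_{ki} f(p_k,u_{ki})$,
using only the control $0$ for $k = 0$.
Let $w(p,s)$ be $1$-periodic in $s$ and take the values $u_{ki}$, in a fixed order,
on consecutive intervals of lengths $\chi_k(p)\theta_{ki}$.

The map $p \mapsto w(p,\cdot)$ is continuous with values in $L^1$.
A fine mollification $\tilde w$ of $w$ is therefore smooth,
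takes values in $U$, vanishes for $p$ near $0$, and satisfies
\[ Y_r(p) := \int_0^1 f(p,\tilde w(p,s))\,ds
= \sum_k \chi_k(p) Y(p_k) + O(r) \]
on our compact set.
Do this for each field of the program.
The resulting trajectories are uniformly Lipschitz,
and their uniform limits as $r \to 0$ are solutions of the program
(\cite{Filippov}, \S 7).
Thus, given an open neighborhood of $A'$,
the fields $Y_r$ take $A$ into it for small $r$.
By the averaging theorem (\cite{SVM}, Chapter 2),
so do the feedbacks $\tilde w(p,\omega t)$ for large $\omega$.
This remains true after cutting them off
on sufficiently short time intervals around the ends of each step.
\qed

\section{The lowest velocity}
\label{sect:lowest}

\begin{lemma}
\label{lemma:coordinates}
If the origin is continuously reachable in small time,
there exist linear coordinates $p = (x,z)$, $f = (X,Z)$,
and controls $u_\pm \in U$ with $X(0,u_-) < 0 < X(0,u_+)$.
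\end{lemma}

\pf{Proof}
Otherwise no linear functional takes both signs on $f(0,U)$,
and this set lies in the ray spanned by a unit vector $e$.
Let $\Lambda_0$ be a Lipschitz constant of $f$, take $T$ with $2\Lambda_0 T < 1$,
and let $p(t)$ go from $\epsilon e$ to $0$ in time $T$ with control in $U$.
Set $M = \max |p| > 0$ and $\tilde p(t) = \epsilon e + \int_0^t f(0,u(s))\,ds$.
Then $|\tilde p|$ is nondecreasing and $|p - \tilde p| \le \Lambda_0 T M$.
Hence $M \le |\tilde p(T)| + \Lambda_0 TM \le 2\Lambda_0 TM$, a contradiction.
\qed

Fix such coordinates.
There are $c, r_0 > 0$ with $\pm X(p,u_\pm) \ge 2c$ on $B_{r_0}$.
Until the end of Section \ref{sect:gaps} we assume that this holds for all $p$,
by composing $f$ with the radial retraction onto $B_{r_0}$.
This does not affect trajectories which start near the origin
and run for a short time.

For $|v| \le 2c$ let
\[ L(p,v) = \min \{ \xi : (v,\xi) \in F(p) \}, \]
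and let $\bar L(p,v)$ be the corresponding maximum.
The function $L$ is bounded and convex in $v$,
hence uniformly Lipschitz in $v$ for $|v| \le 3c/2$.
Since $F$ is Lipschitz for the Hausdorff distance,
it follows that $L$ is Lipschitz in $(p,v)$ for $|v| \le c$.
The same holds for $\bar L$.
Let $\Lambda$ be a Lipschitz constant for both.

\begin{lemma}
\label{lemma:squeeze}
The ball $B_\epsilon$ can be steered in time $\epsilon/c$
to $\{0\} \times [-\epsilon',\epsilon']$,
where $\epsilon' = \epsilon(1 + \|f\|_\infty/c)$.
\end{lemma}

\pf{Proof}
Apply Lemma \ref{lemma:realize} to the field
equal to $(v,L(p,v))$, $v = -c\sign x$, for $p \ne 0$.
Its solutions reach $x = 0$ within time $\epsilon/c$ and stay there.
\qed

We have $L(0,0) \le 0$.
The case $L(0,0) < 0$ is easy and is treated in Section \ref{sect:gaps};
until then we assume that $L(0,0) = 0$.

We change the vertical coordinate so that
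horizontal motion never helps to lose height.
The subdifferential $\partial_v L(x,z,0)$ is a nonempty compact interval,
uniformly bounded and upper semicontinuous in $(x,z)$.
The inclusion $\zeta' \in \partial_v L(x,\zeta,0)$
thus has a Lipschitz solution $\zeta: \RR \to \RR$ with $\zeta(0) = 0$
(\cite{Filippov}, \S 7).
Let $\nu$ be a Borel function equal to $\zeta'$ almost everywhere,
with $\nu(x) \in \partial_v L(x,\zeta(x),0)$ for all $x$.
Define the \textit{height} $y = z - \zeta(x)$ and
\begin{gather*}
G(x,y,v) = L(x,\zeta(x)+y,v) - \nu(x) v, \\
\ell(x,v) = G(x,0,v), \qquad V(x) = \ell(x,0).
\end{gather*}
Then $V$ is continuous, $G$ is $\Lambda$-Lipschitz in $y$, and
\begin{equation}
\label{eq:normal}
V(0) = 0, \qquad \ell(x,v) \ge V(x), \qquad
|G(x,y,v) - \ell(x,v)| \le \Lambda |y|.
\end{equation}
For a Lipschitz function $x(t)$ we have
$\frac{d}{dt}\zeta(x) = \nu(x)\dot x$ almost everywhere,
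because $\dot x = 0$ almost everywhere on the preimage of a null set.
The same remark applies to the other Lipschitz functions of $x$ used below.

A \textit{rule} is a function $v: \RR^2 \to [-c,c]$.
If it vanishes at the origin, it defines the field $(v(p),L(p,v(p)))$.
In the coordinates $(x,y)$, the velocity of a solution is almost always
a convex combination of vectors $(v,G(x,y,v))$,
where $v$ ranges over the limit values of the rule at the current point.
We shall use two consequences repeatedly.
\begin{enumerate}[(R1)]
\item If $\dot x = 0$ and all nonzero limit values have the same sign,
then $\dot y = G(x,y,0)$.
\item Let $\gamma' = S(x,\gamma)$, with $S$ Lipschitz in $y$.
Suppose that solutions satisfy $\dot y = S(x,y)\dot x$
near the graph of $\gamma$, on one side of it.
By Gronwall's inequality, they can neither reach the graph from that side
nor leave it towards that side.
\end{enumerate}

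\section{Good scales}
\label{sect:good}

Fix $\tau > 0$.
For $\lambda > 0$ let $(w^-_\lambda,w^+_\lambda)$ be the component of $0$
in $\{V > -\lambda\}$.
On its closure define
\[ n^\pm_\lambda(x) = \min_{0 < v \le c} \frac{\ell(x,\pm v) + 2\lambda}{v}
\;\ge\; \frac{\lambda}{c}. \]
This is the classical Maupertuis metric of the Lagrangian $\ell$
at energy $2\lambda$.
We call $\lambda$ \textit{right-good} if
\[ \int_0^{w^+_\lambda} (n^+_\lambda + n^-_\lambda)\,dx \le \frac{\tau\lambda}{4}. \]
In this case $w^+_\lambda$ is finite and $V(w^+_\lambda) = -\lambda$.
\textit{Left-good} is defined in the same way with $[w^-_\lambda,0]$,
and \textit{good} means one or the other.

\begin{lemma}
\label{lemma:good}
If the origin is continuously reachable in small time,
then every sufficiently small $\lambda > 0$ is good.
\end{lemma}

\pf{Proof}
Take $T \le \tau/12$ with $\Lambda T \le 1/2$.
For $0 < s \le \epsilon$ let $(x_s,y_s)$ be the given trajectory
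from $(0,s)$ to the origin in time $T$.
If $\epsilon$ is small, the controls lie in $U$ and $|\dot x_s| \le c$.
By the definition of $L$,
\begin{equation}
\label{eq:above}
\dot y_s \ge \ell(x_s,\dot x_s) - \Lambda |y_s|.
\end{equation}
The function $\mu(s) = \max_t (-V(x_s(t))) \ge 0$ is continuous
and tends to $0$ with $s$.
Let $M = \max_t |y_s(t)|$, so that $\dot y_s \ge -\mu(s) - \Lambda M$.
Integrating forward from $y_s(0) > 0$ and backward from $y_s(T) = 0$ gives
$M \le T\mu(s) + \Lambda TM$.
Hence $s \le M \le 2T\mu(s)$.
In particular $\mu(\epsilon) > 0$,
and each $\lambda \in (0,\mu(\epsilon)]$ equals $\mu(s)$ for some $s$.

For this $s$, inequality \eqref{eq:above} gives
\[ \int_0^T (\ell(x_s,\dot x_s) + 2\lambda)\,dt
\le \Lambda TM + 2\lambda T \le 3\lambda T \le \frac{\tau\lambda}{4}. \]
The integrand is positive.
When $x_s \in [w^-_\lambda,w^+_\lambda]$
it is at least $n^\pm_\lambda(x_s)|\dot x_s|$, the sign being that of $\dot x_s$.
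The loop $x_s$ reaches $w^+_\lambda$ or $w^-_\lambda$,
so it crosses the corresponding interval in both directions.
Thus $\lambda$ is good on that side.
\qed

\begin{lemma}
\label{lemma:speeds}
Given finitely many good values of $\lambda$, there exist continuous functions
$v^\pm_\lambda$ from the closure of $(w^-_\lambda,w^+_\lambda)$ to $(0,c]$,
nondecreasing in $\lambda$, such that
\[ \int_I \frac{dx}{v^\pm_\lambda} \le \frac\tau3, \qquad
\int_I \frac{|\ell(x,\pm v^\pm_\lambda)|}{v^\pm_\lambda}\,dx
\le \frac{\tau\lambda}{3} \]
for $I = [0,w^+_\lambda]$ if $\lambda$ is right-good
and for $I = [w^-_\lambda,0]$ if $\lambda$ is left-good.
\end{lemma}

\pf{Proof}
For small $\kappa > 0$ let $1/v^\pm_\lambda(x)$ be the minimizer of
\[ s \mapsto s\,\ell(x,\pm 1/s) + 2\lambda s + \kappa/s, \qquad s \ge 1/c. \]
This function is strictly convex and at least $\lambda s$.
Apart from the additive constant $\mp\nu(x)$, it is continuous in $(x,s)$.
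The minimizer is therefore unique and continuous in $x$.
It is nonincreasing in $\lambda$,
since increasing $\lambda$ adds an increasing function of $s$.
For $v = v^\pm_\lambda$ we have
$(\ell(x,\pm v) + 2\lambda)/v \le n^\pm_\lambda + \kappa c$,
and the integral of the right hand side over $I$
is at most $\tau\lambda/3$ if $\kappa$ is small.
Finally, $\ell \ge -\lambda$ implies $\ell + 2\lambda \ge \max(\lambda,|\ell|)$.
\qed

\section{Ladders}
\label{sect:ladders}

From now on we assume that
\begin{equation}
\label{eq:tau}
\Lambda\tau \le 500^{-2}.
\end{equation}
Let $h = \tau\lambda$.
At heights $|y| \le 500h$, the error term in \eqref{eq:normal}
is then at most $\lambda/500$,
and in time $500\tau$ it changes $y$ by at most $h$.
No solution will be followed for longer than this.

A \textit{ladder} pointing to the right consists of
points $w_0 < w_1 < \cdots < w_N$,
scales $\lambda_1, \ldots, \lambda_N > 0$ with $\lambda_{j+1} \ge 2\lambda_j$,
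a height $y_0$, and inward and outward speeds $a_j, b_j: I_j \to (0,c]$,
where $I_j = [w_0,w_j]$.
The speeds are piecewise continuous and bounded away from zero.
Writing $h_j = \tau\lambda_j$, we require that $0 \le y_0 \le 20h_1$
and that, for $1 \le j \le N$:
\begin{enumerate}[(i)]
\item $V \ge -\lambda_j$ on $I_j$ and $V(w_j) = -\lambda_j$;
\item for $v = -a_j$ and for $v = b_j$,
\[ \int_{I_j} \frac{dx}{|v|} \le \tau, \qquad
\int_{I_j} \frac{|\ell(x,v)|}{|v|}\,dx \le h_j; \]
\item $a_j$ and $b_j$ are nondecreasing in $j$, and independent of $j$ on $I_1$.
\end{enumerate}
The line $x = w_0$ is the \textit{base line}
and $w_{j-1} \le x \le w_j$ is the $j$-th \textit{strip}.
Ladders pointing to the left are the mirror images of these,
and everything in this section applies to them.

We begin with the paths of return to the base line.
For $x \in I_j$ let
\[ S_j(x,y) = \max_{i \ge j} \frac{G(x,y,-a_i(x))}{-a_i(x)}. \]
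These slopes are Lipschitz in $y$, satisfy $S_j \ge S_{j+1}$,
and all agree over $I_1$.
The term $i = j$ bounds $S_j$ from below,
while (i) and $a_i \ge a_j$ bound it from above. Thus
\[ |S_j(x,y)| \le \frac{|\ell(x,-a_j)| + \lambda_j + \Lambda|y|}{a_j}. \]
By (ii) and \eqref{eq:tau}, a solution of $dy/dx = S_j$
with initial value $|y| \le 200h_j$ changes by at most $3h_j$ over $I_j$.
Let $\gamma_j: I_j \to \RR$ be the solution with $\gamma_j(w_0) = y_0 - jh_1/N$.
By comparison, $\gamma_j > \gamma_{j+1}$ on $I_j$, and
\begin{equation}
\label{eq:gamma}
|\gamma_j - y_0| \le 4h_j \ \text{ on } I_j, \qquad
|\gamma_N - y_0| \le 4h_1 \ \text{ on } I_1.
\end{equation}
The graph of $\gamma_N$ is the \textit{floor}. Define
\begin{gather*}
E_j = \{ x \in I_j,\ y \le \gamma_j(x) \}, \qquad
\Phi = \{ y \ge \gamma_N(x) \} \cap \bigcup_j E_j, \\
\Sigma_j = \{ x = w_j,\ y > \gamma_j(w_j) \}, \\
R(H) = \bigcup_j \{ w_{j-1} \le x \le w_j,\ \gamma_N(x) \le y \le y_0 + Hh_j \}.
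\end{gather*}
We call $\Phi$ the \textit{fan} and $\Sigma_j$ the $j$-th \textit{stack}.
The $j$-th \textit{wall} is the open set
$W_j = \{ w_j - \delta < x < w_j,\ y > \gamma_j(x) \}$.
Here $\delta > 0$ is smaller than the width of every strip, and so small that
\begin{equation}
\label{eq:descent}
G(x,y,0) \le -\lambda_j/2 \qquad
\text{for } |x - w_j| \le \delta,\ |y| \le 500h_j.
\end{equation}

The \textit{inward rule} is $v = 0$ for $x \le w_0$ and in the walls,
and $v = -c$ for $x > w_N$.
At any other point, let $j$ be the largest index such that
$w_{j-1} < x \le w_j$ or $(x,y) \in E_j$,
and set $v = -a_i(x)$, where $i \ge j$ attains the maximum in $S_j(x,y)$.
Where the index is $j$, solutions move with slope $S_j$ and speed at least $a_j$.
Informally, a point moves inward until it meets a wall,
descends along it, and then follows the fan under all the remaining walls.

\begin{lemma}
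\label{lemma:in}
Let $0 \le H \le 104$.
Solutions of the inward rule never leave the base line,
and have the following properties.
\begin{enumerate}[(a)]
\item A solution starting in $\Phi$ stays in $\Phi$ until it reaches the base line,
which happens within time $2\tau$.
\item A solution starting in $\Sigma_j$ stays there until it enters $\Phi$.
If its initial height is at most $y_0 + Hh_j$, it descends along $\Sigma_j$
and reaches the base line within time $(2H+10)\tau$.
\item Consider a solution starting in $R(H)$.
Until it reaches the base line, it satisfies
$\gamma_N(x) \le y \le y_0 + (H+4)h_N$.
It can arrive there only with $y_0 - h_1 \le y \le y_0 + (H+3)h_1$.
From time $(2H+9)\tau$ on, it lies on the base line, or in $\Phi$,
or in a stack $\Sigma_j$, $j < N$, with $y \le y_0 + (H+4)h_{j+1}$.
\end{enumerate}
\end{lemma}

\pf{Proof}
The coordinate $x$ is nonincreasing,
and it is constant in the open sets $\{x < w_0\}$ and $W_j$.
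So a solution cannot leave the base line,
and can leave $\Sigma_j$ only through its lower end, which lies in $\Phi$.

(a) By (R2), a solution cannot pass below the floor
before it reaches the base line.
Suppose that it starts in $E_j$, and let $d = y - \gamma_j(x)$.
Slightly above the graph of $\gamma_j$ there are two kinds of velocity.
A vertical one, coming from $W_j$,
contributes negatively to $\dot d$ by \eqref{eq:descent}.
An inward one has slope $S_i \ge S_j$, for some $i \le j$,
and contributes at most a constant times $d$.
(On $\Sigma_j$ only the first kind occurs, by (R1).)
Hence $d$ cannot become positive before the base line is reached.

Strictly below the graph of $\gamma_j$ the speed is at least $a_j$.
At almost all times spent on the graph we have $\dot d = 0$,
so the vertical velocity has weight zero.
Since the curves $\gamma_i$ are disjoint,
only the indices $j$ and $j-1$ occur there.
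The speed is thus at least $a_j$ in the $j$-th strip
and, if $j > 1$, at least $a_{j-1}$ over $I_{j-1}$.
By (ii) the trip takes at most $2\tau$.

(b) By (R1), \eqref{eq:descent} and \eqref{eq:gamma},
the descent takes at most $2(H+4)\tau$. Now apply (a).

(c) By (a), we may assume that the solution starts in the $j$-th strip
with $\gamma_j(x) < y \le y_0 + Hh_j$,
and follow it only until it meets $\Phi$ or the base line.
While $x \ge w_j - \delta$ it moves vertically downward,
and as in (b) this lasts at most $2(H+4)\tau$.
It then follows the slope $S_j$ and reaches $x = w_{j-1}$ within time $\tau$,
with $y \le y_0 + (H+3)h_j$ all the way.
If it is now in the stack $\Sigma_{j-1}$, then $\dot y \le \Lambda|y|$
as long as it stays there, which adds at most $h_j$ to this bound.
Finally, $\Phi$ meets the base line at heights between $y_0 - h_1$ and $y_0$.
\qed

We next bring points of the base line into a region $R(H)$.
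Let $7 \le K \le 27$, and let $\beta_j: I_j \to \RR$ solve
\[ \beta_j' = G(x,\beta_j,b_j)/b_j, \qquad \beta_j(w_0) = y_0 + Kh_j. \]
By (ii) and \eqref{eq:tau}, $|\beta_j - y_0 - Kh_j| \le 2h_j$.
Since $K \ge 7$ and $h_{j+1} \ge 2h_j$,
the graphs of the $\beta_j$ lie strictly above the floor,
and $\beta_j < \beta_{j+1}$ on $I_j$.

The \textit{outward rule} with parameter $K$ is defined as follows.
\begin{itemize}
\item For $x \le w_0$, set $v = c$ if $y > y_0$ and $v = 0$ otherwise.
\item For $x \ge w_N$, set $v = 0$ if $y \ge \gamma_N(w_N)$ and $v = -c$ otherwise.
\item For $w_0 < x < w_N$ and $y < \gamma_N(x)$, set $v = -a_N(x)$.
\item At the remaining points set $v = b_j(x)$, where $j$ is the least index
with $x \in I_j$ and $y \le \beta_j(x)$, or $j = N$ if there is none.
\end{itemize}
The inward motion under the floor prevents points from losing too much height.

\begin{lemma}
\label{lemma:out}
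Consider a solution of the outward rule
starting on the base line with $y < y_0 + Kh_N$.
It satisfies $x \in I_N$ and $y < \beta_N(x)$,
and it is below the floor only while on the base line.
At time $\tau$ it lies in $R(K+2)$ or on the base line below the floor.
\end{lemma}

\pf{Proof}
The signs of $v$ outside $I_N$ keep $x$ in $I_N$.
Below the floor $\dot x \le 0$,
so the region under the floor with $x > w_0$ cannot be entered from the base line.
By (R2) it cannot be entered from the floor either.

Again by (R2), the graph of $\beta_j$ can be neither reached from below
nor left downward.
The ends of the graphs cause no exception to the first assertion:
on the base line above $y_0$ all velocities point outward,
and on the line $x = w_N$ above the floor the solution descends.

Let $R^\circ \subset R(K+2)$ be the set of points which, for some $j$,
lie in the $j$-th strip and satisfy $\gamma_N(x) \le y < \beta_j(x)$.
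It contains the floor.
Strictly above the floor $\dot x \ge 0$,
and a point under $\beta_j$ is under $\beta_k$ for all $k \ge j$.
It follows that the union of $R^\circ$
with the part of the base line below the floor is forward invariant.

A solution starting under $\beta_1$ is in this union from the beginning.
Otherwise it starts with $\beta_{j-1} \le y < \beta_j$ for some $j \ge 2$.
These inequalities persist while $x < w_{j-1}$,
and the speed is at least $b_{j-1}$.
Within time $\tau$ the solution reaches $x = w_{j-1}$, and is then in $R^\circ$.
\qed

\section{Gaps between scales}
\label{sect:gaps}

\begin{prop}
\label{prop:lower}
Let $\tau$ satisfy \eqref{eq:tau}.
Suppose that $L(0,0) < 0$,
or that $L(0,0) = 0$ and every sufficiently small $\lambda$ is good.
Then there exists $\epsilon > 0$ such that, for every $\sigma \ge 0$,
the segment $\{0\} \times [-\sigma,\epsilon]$
can be steered to $\{0\} \times [-2\sigma,0]$ in time $456\tau$.
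\end{prop}

\pf{Proof}
Suppose first that $L(0,0) < 0$.
Choose $\alpha > 0$ and $0 < \epsilon \le \alpha\tau$
with $L(0,z,0) \le -\alpha$ for $0 \le z \le \epsilon$.
Since $\bar L(0,0) \ge 0$,
some fixed convex combination $g$ of $L(\cdot,0)$ and $\bar L(\cdot,0)$
vanishes at the origin.
Given $\rho \in (0,\epsilon)$, use the field $(0,L(p,0))$ for $z > \rho$
and $(0,g(p))$ for $z \le \rho$.
As $|g(p)| \le \Lambda|p|$, solutions starting in the segment
end in $\{0\} \times [-2\sigma,\rho]$.
Lemma \ref{lemma:realize} gives the result, since $\rho$ is arbitrary.

Now let $L(0,0) = 0$.
We use only scales which are powers of $2$, below the threshold in the hypothesis.
Infinitely many of them are good on the same side;
by symmetry, assume that it is the right one.
Fix a right-good scale $\lambda_\ast$ and set $\epsilon = \tau\lambda_\ast$.
For arbitrary $N$, let $\lambda_1 < \cdots < \lambda_N = \lambda_\ast$
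be consecutive right-good scales.
Apply Lemma \ref{lemma:speeds}
to all the scales from $\lambda_1$ to $\lambda_N$.

\medskip
\textit{The ladders.}
The \textit{main ladder} points to the right.
It has scales $\lambda_j$, points $w_0 = 0$ and $w_j = w^+_{\lambda_j}$,
and $y_0 = 0$.
Its speeds $b_j, a_j$ are $v^+_{\lambda_1}, v^-_{\lambda_1}$ on $I_1$
and $v^+_{\lambda_j}, v^-_{\lambda_j}$ on the rest of $I_j$.
Its base line is the axis $x = 0$, and both its rules vanish at the origin.
Unprimed symbols will refer to this ladder.

Call $j < N$ a \textit{gap} if $\lambda_{j+1} \ge 4\lambda_j$.
The scales $2\lambda_j, 4\lambda_j, \ldots, \lambda_{j+1}/2$ are then left-good.
They are the scales $\lambda'_1, \ldots, \lambda'_{N'}$ of a \textit{side ladder},
pointing to the left, with
\[ w'_0 = w_j, \qquad w'_i = w^-_{\lambda'_i}, \qquad y'_0 = 40h_j = 20h'_1. \]
Its speeds of index $i$ are those given by Lemma \ref{lemma:speeds}
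for the scale $\lambda_j$ on $[0,w_j]$,
for $\lambda'_1$ on $[w'_1,0]$, and for $\lambda'_i$ on $[w'_i,w'_1]$.
In every ladder each speed has at most three pieces,
so conditions (i)--(iii) follow from that lemma.

The quadrants $C_j = \{ x \ge w^-_{\lambda_j},\ y \le 30h_j \}$
increase with $j$ (we allow $w^-_{\lambda_j} = -\infty$).
To the side ladder of a gap $j$ we assign the region
\[ \Omega_j = (C_{j+1} \smallsetminus C_j) \cap \{ x \le w_j + \delta \}. \]
These regions are disjoint and do not contain the origin.
Over $[w'_1,w_j]$, the floor of the side ladder has height at least $32h_j$,
by \eqref{eq:gamma}. Also
\[ w^-_{\lambda_{j+1}} < w'_{N'} \le w'_1 < w^-_{\lambda_j}, \qquad
y'_0 + 33h'_{N'} < 27h_{j+1}. \]
Consequently the compact set
\[ D_j = \{ w'_{N'} \le x \le w_j,\
\gamma'_{N'}(x) \le y \le y'_0 + 33h'_{N'} \} \]
lies in the interior of $\Omega_j$.
On the other hand, $\gamma_{j+1}(w_j) < \gamma_j(w_j) \le 4h_j$.
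We take $\delta$ so small that the points of $\Phi$ with $x \le w_j + \delta$
have $y \le 5h_j$.
Then $\Phi$ misses the closures of all the regions $\Omega_j$.

\medskip
\textit{The program.}
It has five steps, of total duration $456\tau$.
\begin{center}
\begin{tabular}{c|c|l|l}
step & duration & in each $\Omega_j$ & elsewhere \\ \hline
1 & $\tau$    & main outward, $K = 7$  & main outward, $K = 7$ \\
2 & $27\tau$  & main inward            & main inward \\
3 & $\tau$    & side outward, $K = 27$ & main inward \\
4 & $209\tau$ & side inward            & main inward \\
5 & $218\tau$ & main inward            & main inward
\end{tabular}
\end{center}
We follow a solution starting in $\{0\} \times [-\sigma,\epsilon]$.

After step 1 it lies in $R(9)$ or on the negative axis, by Lemma \ref{lemma:out}.
By Lemma \ref{lemma:in}(c), after step 2 it lies on the axis, or in $\Phi$,
or in a stack $\Sigma_j$ with $y \le 13h_{j+1}$.
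Every return to the axis under the main rules occurs with $|y| \le 12h_1$.
While the solution stays on the axis under these rules,
(R1) gives $|\dot y| \le \Lambda|y|$.
The only point of the axis where (R1) fails is the end of the floor in step 1,
and $\dot y = 0$ at almost all times spent at a single point.
Thus on the axis $y$ keeps its sign and $|y|$ at most doubles.

Consider steps 3 and 4.
If $j$ is not a gap, then $13h_{j+1} = 26h_j$,
and the part of $\Sigma_j$ below this height
misses the closures of all the $\Omega_i$:
it is to the right of those with $i < j$ and under those with $i > j$.
The fan and the part $y \le 24h_1$ of the axis also miss them.
A solution in one of these sets therefore follows the main inward rule,
and by Lemma \ref{lemma:in}(a) and (b) it stays in their union.

Now let $j$ be a gap.
The side floor meets $\Sigma_j$ at height $38h_j$.
Near the part of $\Sigma_j$ below this height, in both steps,
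$v \ge 0$ on the left of the line and $v \le 0$ on its right.
A solution there cannot leave the line.
By (R1) and \eqref{eq:descent} it descends,
except possibly at the single point of height $30h_j$, where it may rest.
It therefore stays in this part of $\Sigma_j$ until it enters $\Phi$,
and afterwards follows the main inward rule.

It remains to follow a solution which begins step 3 in $\Sigma_j$ with
\[ 38h_j \le y \le 13h_{j+1} < y'_0 + 27h'_{N'}. \]
We may stop if it enters the part of $\Sigma_j$ just discussed.
By Lemma \ref{lemma:out}, during step 3 it stays in $D_j$,
where only the side rule is seen, and it ends in $R'(29)$.
By Lemma \ref{lemma:in}(c), during step 4 it stays in $D_j$
until it reaches the side base line.
After time $67\tau$ it is on that line, or in the side fan,
or in a side stack with
\[ y \le y'_0 + 33h'_{i+1} = y'_0 + 66h'_i. \]
The equality holds because the side ladder has no gaps.
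By Lemma \ref{lemma:in}(a) and (b),
it reaches the side base line within a further time $142\tau$.
It is then back in $\Sigma_j$, with $y \le y'_0 + 32h'_1 = 104h_j$,
and by \eqref{eq:descent} it does not rise along this line.

Thus after step 4 every solution is on the axis, or in $\Phi$,
or in a stack $\Sigma_j$ with $y \le 104h_j$.
By Lemma \ref{lemma:in}(a) and (b), step 5 brings it to the axis.
A solution which has never left the axis started with $y \le 0$
and ends in $\{0\} \times [-2\sigma,0]$.
Every other solution ends on the axis with $|y| \le 24h_1$.
When $N \to \infty$ we have $h_1 \to 0$,
while $\epsilon$ and the duration of the program do not change.
The result follows from Lemma \ref{lemma:realize}.
\qed

\section{Proof of Theorems \ref{theo:main} and \ref{theo:plus} \\
and final remarks}
\label{sect:final}

Theorem \ref{theo:main} is the equivalence of (a) and (c)
in Theorem \ref{theo:plus}.

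\medskip
\pf{Proof of Theorem \ref{theo:plus}}
Assume (a) and fix $\eta$.
By Lemma \ref{lemma:good}, Proposition \ref{prop:lower} applies for every small $\tau$,
both to the system and to its image under $z \mapsto -z$.
Use Lemma \ref{lemma:squeeze}, then the proposition,
and then its reflected version with $\sigma = 0$.
For small $\epsilon$ this steers $B_\epsilon$ successively to
\[ \{0\} \times [-\epsilon',\epsilon'], \qquad
\{0\} \times [-2\epsilon',0], \qquad \{0\}, \]
in total time $\epsilon/c + 912\tau$.
Choose $\tau$ and then $\epsilon$ so small that this time is less than $\eta$
and the trajectories stay in $B_{r_0}$,
where $f$ was not changed in Section \ref{sect:lowest}.
Using the zero feedback for the remaining time, we obtain (b).

Assume (b).
We concatenate feedbacks over shrinking time intervals,
a familiar device in small-time stabilization (see, e.g., \cite{CN}).
Given $T$, let $\eta = T/M$ for a large integer $M \ge 2$
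and let $\eta_k = 2^{-k}\eta$, $k \ge 1$.
Choose radii $\epsilon_k \to 0$ for which (b) holds with $\eta_k$,
and $\eta_k$-admissible feedbacks $u_k$
taking $B_{\epsilon_k}$ into $B_{\epsilon_{k+1}}$ in time $\eta_k$.
The trajectories concerned stay in the ball of radius
$r_k = \epsilon_k + \eta_k\|f\|_\infty$,
so we may cut off $u_k$ to vanish outside $B_{2r_k}$.
Concatenate the $u_k$ over $[0,\eta)$ and extend with period $\eta$.
The resulting feedback is $T$-periodic and bounded by $\eta$.
It is continuous because $\eta_k \to 0$,
and smooth outside $\{0\} \times \eta\ZZ$ because $r_k \to 0$.

On each interval $[0,t_1]$ with $t_1 < \eta$,
the closed loop field is Lipschitz and vanishes at the origin.
Hence a solution which reaches $0$ stays there.
Choose $t_1$ with $(\eta - t_1)\|f\|_\infty \le \epsilon_1/2$.
By Gronwall's inequality on $[0,t_1]$, there is $\epsilon > 0$ such that
$|p(s)| \le \epsilon$ with $s \in [0,\eta)$ implies $|p(\eta)| \le \epsilon_1$.
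In the next period the solution passes through all the balls $B_{\epsilon_k}$,
so that $p(2\eta) = 0$.
Since $2\eta \le T$, this proves (c) and the last assertion of the theorem.

Finally, assume (c).
The closed loop field is locally Lipschitz away from the origin,
and solutions cannot leave the origin.
Solutions are therefore unique in forward time
and depend continuously on the initial state.
If $p_q$ is the solution with $p_q(0) = q$,
the controls $u_q(t) = u(p_q(t),t)$ give (a).
\qed

\pf{Proof of Corollary \ref{coro:model}}
Here we may take $c = \eta/2$.
Then $L(p,v) = V(x)$, $\zeta = 0$ and $n^\pm_\lambda = (V+2\lambda)/c$,
so $\lambda$ is good exactly when $q_V(\lambda) \le c\tau/8$.
Reflecting $z$ replaces $V$ by $-V$.
Necessity follows from Theorem \ref{theo:plus} and Lemma \ref{lemma:good},
since $\tau$ is arbitrary.
Conversely, the condition gives the hypothesis of Proposition \ref{prop:lower}
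for both signs and every small $\tau$.
Conditions (b) and (c) follow as above.
\qed

We close with two examples of class $C^\infty$.
Let $\phi \ge 0$ be a smooth function supported in $(1/2,1)$, with maximum $1$.
Let $\alpha_k = 2^{-k^2}$ and
\[ V(x) = \sum_{k \ge 1} (-1)^k \alpha_k\, \phi(2^k x), \qquad x \ge 0. \]

First extend $V$ as an odd function.
For $\alpha_{k+1} < \lambda \le \alpha_k$,
the side on which the $k$-th bump is negative gives
$q_V(\lambda) = q_{-V}(\lambda) \le 3 \cdot 2^{-k}$.
The system is therefore stabilizable in small time.
For $\lambda = 2\alpha_{k+1}$, the integral on the other side
includes the whole positive $k$-th bump and is at least $2^k\lambda\int\phi$.
Thus the good side changes infinitely often,
and the gaps of Section \ref{sect:gaps} do occur.

Next extend $V$ as an even function.
The same estimate, for even $k$, shows that $q_V$ is unbounded near $0$,
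so the system is not stabilizable in small time.
Nevertheless, given $T$ and $\eta$, every state near the origin
can be brought to it in time $T$ with $|u| \le \eta$.
Indeed, first bring $x$ to $0$; then run to a point $\xi$,
wait there for time $T/2$, and return.
For large $k$, as $\xi$ moves from $0$ to the peak of the $k$-th bump,
the change in $z$ covers an interval from $0$ to about $(-1)^k\alpha_kT/2$.
Continuity of the controls with respect to the state
therefore cannot be dropped from Theorem \ref{theo:main}.

Our construction uses curves as barriers and is specific to the plane.
It gives no information about the other dimension
excluded in Coron's theorem, $n = 3$.

\begin{thebibliography}{99}

\bibitem{ACP}
B.~d'Andr\'ea-Novel, J.-M.~Coron and W.~Perruquetti,
\textit{Small-time stabilization of nonholonomic or underactuated
mechanical systems: the unicycle and the slider examples},
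SIAM J. Control Optim. 58 (2020); arXiv:1905.11132.

\bibitem{Brockett}
R.~W.~Brockett,
\textit{Asymptotic stability and feedback stabilization},
in Differential Geometric Control Theory,
Progr. Math. 27, Birkh\"auser (1983), 181--191.

\bibitem{C92a}
J.-M.~Coron,
\textit{Global asymptotic stabilization for controllable systems without drift},
Math. Control Signals Systems 5 (1992), 295--312.

\bibitem{C92b}
J.-M.~Coron,
\textit{Links between local controllability and local continuous stabilization},
in IFAC Nonlinear Control Systems Design, Bordeaux (1992).

\bibitem{C95}
J.-M.~Coron,
\textit{On the stabilization in finite time of locally controllable systems
by means of continuous time-varying feedback law},
SIAM J. Control Optim. 33 (1995), 804--833.

\bibitem{Cbook}
J.-M.~Coron,
\textit{Control and Nonlinearity},
Math. Surveys Monogr. 136, Amer. Math. Soc. (2007).

\bibitem{CN}
J.-M.~Coron and H.-M.~Nguyen,
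\textit{Null controllability and finite time stabilization for the heat equations
with variable coefficients in space in one dimension via backstepping approach},
Arch. Ration. Mech. Anal. 225 (2017), 993--1023.

\bibitem{CP}
J.-M.~Coron and L.~Praly,
\textit{Adding an integrator for the stabilization problem},
Systems Control Lett. 17 (1991), 89--104.

\bibitem{DMK}
W.~P.~Dayawansa, C.~F.~Martin and G.~Knowles,
\textit{Asymptotic stabilization of a class of smooth two-dimensional systems},
SIAM J. Control Optim. 28 (1990), 1321--1349.

\bibitem{Filippov}
A.~F.~Filippov,
\textit{Differential Equations with Discontinuous Righthand Sides},
Kluwer (1988).

\bibitem{Kawski}
M.~Kawski,
\textit{Stabilization of nonlinear systems in the plane},
Systems Control Lett. 12 (1989), 169--175.

\bibitem{SVM}
J.~A.~Sanders, F.~Verhulst and J.~Murdock,
\textit{Averaging Methods in Nonlinear Dynamical Systems},
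second edition, Springer (2007).

\bibitem{SS}
E.~D.~Sontag and H.~J.~Sussmann,
\textit{Remarks on continuous feedback},
Proc. 19th IEEE Conference on Decision and Control (1980), 916--921.

\end{thebibliography}

\end{document}
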